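\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Lp}{\mathrm L}
\newcommand{\I}{\mathsf I}
\newcommand{\J}{\mathsf J}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\Y}{\mathsf Y}
\newcommand{\K}{\mathsf K_d}
\newcommand{\RR}{\mathsf R}
\newcommand{\LL}{\mathsf L}

\title{Truncated Hardy-Littlewood-Sobolev inequalities\\ and a majorization principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $d\ge2$, we prove that the Aubin-Talenti functions maximize the integral of any concave nondecreasing function of $f(x)\,g(y)\,|x-y|^{d+2}$ against the conformally invariant measure on pairs of points. This amounts to a one-parameter family of sharp inequalities, whose two end points are the Sobolev and Hardy-Littlewood-Sobolev inequalities when $d\ge3$. The deficits of the fractional and logarithmic inequalities are obtained from the moments of one nonnegative function, which allows us to compare different orders. In dimension two, the family contains the Onofri inequality and the direct, logarithmic and reverse Hardy-Littlewood-Sobolev inequalities. The proof is a two-point identity along the Yamabe flow.
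\end{abstract}

\section{Introduction}\label{Sec:Intro}

E.H.~Lieb determined in \cite{Lieb} the optimal functions of the conformally invariant Hardy-Littlewood-Sobolev (HLS) inequalities. For the Newtonian kernel, his inequality is dual to the sharp Sobolev inequality of \cite{Aubin,Talenti}. J.~Dolbeault related the two by a fast diffusion flow in \cite{D}, and J.~Dolbeault and G.~Jankowiak showed in \cite{DJ}, by expanding a square, that the Sobolev deficit controls the HLS deficit. Here we prove that both inequalities are limit cases of a stronger statement, which concerns the whole distribution of the HLS integrand.

\medskip Let $d\ge2$ and
\[
p:=\frac{2\,d}{d+2}\,,\quad\beta:=\frac{d+2}2\,,\quad v_\star(x):=(1+|x|^2)^{-\beta}\,,\quad\J[v]:=\int_{\R^d}v^p\,dx\,.
\]
We set $\J_\star:=\J[v_\star]=2^{-d}\,|\Sph^d|$ and $\K:=|\Sph^{d-1}|\,\J_\star/d$. A function $v$ is called \emph{normalized} if $v\ge0$ and $\J[v]=\J_\star$. When $d\ge3$, the Sobolev inequality with its best constant $\mathsf S_d=\frac1{d\,(d-2)}\,\J_\star^{-2/d}$ reads
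\begin{equation}\label{Sobolev}
\Y[v]:=\mathsf S_d\,\frac{\|\nabla u\|_2^2}{\|u\|_{2d/(d-2)}^2}\ge1\,,\quad u=v^\frac{d-2}{d+2}\,,
\end{equation}
and the HLS inequality is
\begin{equation}\label{HLS}
\int_{\R^d}v\,(-\Delta)^{-1}v\,dx\le\mathsf S_d\,\|v\|_p^2\,.
\end{equation}
The measure $d\Lambda:=|x-y|^{-2d}\,dx\,dy$ is invariant under M\"obius transformations. We use its density to truncate the HLS integrand: for $\theta\in(0,\infty]$, let
\[
\I_\theta[f,g]:=\frac1\K\iint_{\R^d\times\R^d}\min\left\{\frac{f(x)\,g(y)}{|x-y|^{d-2}}\,,\,\frac{\theta^\beta}{|x-y|^{2d}}\right\}dx\,dy\,.
\]

\begin{thm}\label{Thm:Main}
Let $d\ge2$. For all normalized $f$, $g$ and all $\theta\in(0,\infty]$,
\begin{equation}\label{Main}
\I_\theta[f,g]\le1-(1-\theta)_+^\beta\,.
\end{equation}
More generally, if $\Psi$ is continuous, concave and nondecreasing on $[0,\infty)$ and $\Psi(0)=0$, then
\begin{equation}\label{Major}
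\iint\Psi\big(f(x)\,g(y)\,|x-y|^{d+2}\big)\,d\Lambda\le\beta\,\K\int_0^1\Psi'(t^\beta)\,(1-t)^{d/2}\,dt\,.
\end{equation}
Both inequalities are equalities for $f=g=v_\star$.
\end{thm}

For $d\ge3$, the case $\theta=\infty$ is \eqref{HLS}, while the expansion of \eqref{Main} as $\theta\to0$ is \eqref{Sobolev}: see Proposition~\ref{Prop:Small}. Power functions $\Psi$ give Lieb's inequalities for the kernels $|x-y|^{-\lambda}$ with $d-2<\lambda<d$.

The comparison of deficits of \cite{DJ} extends to every truncation level. For normalized $v$, let
\[
\D_\theta[v]:=1-(1-\theta)_+^\beta-\I_\theta[v,v]\,,\quad\mathsf b(\theta):=1-(1-\theta)_+^{d/2}\,\big(1+\tfrac d2\,\theta\big)\,.
\]
Thus $\D_\infty$ is the relative deficit in \eqref{HLS} if $d\ge3$, and $\D_\infty=0$ if $d=2$.

\begin{thm}\label{Thm:Improved}
Let $d\ge3$. For all normalized $v$ and all $\theta\in(0,\infty)$,
\begin{equation}\label{Improved}
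\D_\theta[v]\ge\mathsf b(\theta)\,\D_\infty[v]\,.
\end{equation}
In particular, $\D_\theta[v]=0$ if and only if $v(x)=k^\beta\,v_\star(k\,(x-x_0))$ for some $k>0$ and $x_0\in\R^d$.
\end{thm}

To compare inequalities of different orders, we regard $\rho:=(v/v_\star)^p$ as a probability density on $\Sph^d$, which is equipped with its uniform probability measure. Let $\mathcal A_s$ be the operator that multiplies the spherical harmonics of degree $\ell$ by
\[
\alpha_\ell(s):=\prod_{j=0}^{\ell-1}\frac{d/2+s+j}{d/2-s+j}\,,
\]
and define
\[
\mathcal E_s:=\int_{\Sph^d}\rho^{\frac12-\frac sd}\,\mathcal A_s\,\rho^{\frac12-\frac sd}\,d\xi\,,\quad\delta_s:=\frac{\mathcal E_s-1}s\,,
\]
with removable singularities filled in by continuity. The inequality $\delta_s\ge0$ is the sharp HLS inequality with $\lambda=d+2\,s$ if $-d/2<s<0$, the logarithmic Sobolev inequality of \cite{Beckner92} if $s=0$, and the sharp Sobolev inequality of order $s$ if $0<s<d/2$. In particular $\delta_{-1}=\D_\infty[v]$, and $\delta_1=\Y[v]-1$ if $d\ge3$.

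\begin{thm}\label{Thm:Moments}
Let $d\ge2$ and let $\rho$ be a smooth positive probability density on $\Sph^d$. For all $s<1$, and for all $s<2$ if $d=2$,
\begin{equation}\label{Moments}
\delta_s=\delta_{-1}+\mathsf c_s\,\mathsf m(s)\,,
\end{equation}
where
\[
\mathsf c_s:=\frac{(1+s)\,\Gamma(\frac d2+1-s)}{\Gamma(1-s)\,\Gamma(\frac d2+2)}\,,\quad\mathsf m(s):=\int_0^\infty\big(\D_\theta[v]-\mathsf b(\theta)\,\D_\infty[v]\big)\,\frac{d\theta}{\theta^{2+s}}\,.
\]
The function $\mathsf m$ is either identically zero, or positive and log-convex. If $d\ge3$, then
\begin{equation}\label{Order}
\delta_{s'}\le\delta_{-1}\le\delta_s\quad\mbox{whenever}\quad s'\le-1\le s\le1\,.
\end{equation}
\end{thm}

The case $\delta_{-1}\le\delta_1$ of \eqref{Order} is the inequality obtained in \cite{DJ} by completion of the square. According to \eqref{Order}, the Sobolev deficit can be replaced there by the deficit of any order in $(-1,1)$, with the same constant.

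\medskip In dimension $d=2$, the untruncated integral is fixed by the normalization, and Theorem~\ref{Thm:Main} becomes a statement about convex order.

\begin{cor}\label{Cor:2D}
For all nonnegative $f$, $g\in\Lp^1(\R^2)$ and all $\kappa\ge0$,
\begin{equation}\label{2D}
\iint\left(f(x)\,g(y)-\frac{\kappa^2}{|x-y|^4}\right)_+dx\,dy\ge\Big(\sqrt{\|f\|_1\,\|g\|_1}-\pi\,\kappa\Big)_+^2\,.
\end{equation}
For $\rho$ as in Theorem~\ref{Thm:Moments}, we have $\mathcal E_s-1=\frac12\,s\,(1-s^2)\,\mathsf m(s)$ for all $s<2$, and
\begin{align*}
\mathsf m(1)&=\frac14\int_{\Sph^2}|\nabla\log\rho|^2\,d\xi+\int_{\Sph^2}\log\rho\,d\xi\,,\\
\mathsf m(-1)&=\int_{\Sph^2}\rho\,\log\rho\,d\xi+2\iint\big(\rho(\xi)\,\rho(\eta)-1\big)\,\log|\xi-\eta|\,d\xi\,d\eta\,.
\end{align*}
\end{cor}

As $s$ increases from $-\infty$ to $2$, the moments of \eqref{2D} are therefore, with their sharp constants, the reverse HLS inequalities \cite{DZ}, the logarithmic HLS inequality \cite{Beckner93,CL92}, the HLS inequalities, the logarithmic and fractional Sobolev inequalities, Onofri's inequality \cite{Onofri}, and the reverse Sobolev inequalities of order $1<s<2$ \cite{FKT}. Up to explicit factors, all their deficits are values of one log-convex function.

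\medskip The proofs use the flow of \cite{D,DJ} with two new ingredients. The truncation level decreases at unit speed along the flow, and the square to be completed compares the gradients at $x$ and $y$ through the reflection which exchanges these points. The cross term of this square cancels exactly the effect of the moving level. Section~\ref{Sec:Square} contains the integrations by parts. Theorems~\ref{Thm:Main}, \ref{Thm:Improved} and~\ref{Thm:Moments} are proved in Sections~\ref{Sec:Flow}, \ref{Sec:Improved} and~\ref{Sec:Orders}. Standard facts on the sphere and on the flow are gathered in two appendices.

For $d\ge3$, the proof of Theorem~\ref{Thm:Main} takes \eqref{Sobolev} as an input. For $d=2$ it needs only the Gauss-Bonnet formula in its place. We do not claim that the constants in \eqref{Improved} and \eqref{Order} are optimal. We also leave open whether, for $d\ge3$, the function $v_\star$ is optimal for concave functions of $(f(x)\,g(y))^p\,|x-y|^{2d}$, which would bring in the HLS inequalities with $\lambda<d-2$.

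\medskip We end this introduction with some related work. Lieb's inequality has been reproved by competing symmetries \cite{CL90}, by inversion positivity when $\lambda\ge d-2$ \cite{FL10}, by a second variation argument \cite{FL12}, and by a fast diffusion flow when $\lambda=d-2$ \cite{CCL}. These proofs rely on Riesz's rearrangement inequality or on the quadratic form of the energy. Neither is available for \eqref{Main}: the functional is not bilinear, and the mixed derivative of $(X,Y)\mapsto\min\{X\,Y,1\}$ has a negative part. J.~Haddad and M.~Ludwig \cite{HL} strengthened Lieb's inequality in another direction, that of affine invariance.

The results of \cite{D,DJ} were extended in \cite{JX,JN} to the dual pair of orders $s$ and $-s$. Bounds on a deficit in terms of a distance to the optimal functions can be found in \cite{Carlen,DEFFL,CLT}. Any such bound for \eqref{HLS} passes to the whole family through \eqref{Improved}.

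The step from powers to general concave functions is modelled on the generalized Wehrl inequalities of \cite{LS,Kulikov}, whose proofs are of a different nature. Recovering a Sobolev norm from a double integral which concentrates on the diagonal is in the spirit of \cite{BBM,BVY}. Reflected directions at two points are a classical device in maximum principles for heat equations: see \cite{Andrews}.

\section{A completion of the square in two variables}\label{Sec:Square}

Let $\mathcal X$ be the set of functions $v$ such that $v/v_\star$ defines, by stereographic projection, a smooth positive function on $\Sph^d$. On $\mathcal X$ we consider the operator
\[
\LL v:=\nabla\cdot(v^m\,\nabla\log v)\,,\quad m:=\frac{d-2}{d+2}\,.
\]
It equals $\frac1m\,\Delta v^m$ if $d\ge3$ and $\Delta\log v$ if $d=2$.

For $x\neq y$, we write $r=|x-y|$, $e=(x-y)/r$ and $\RR=\mathrm{Id}-2\,e\otimes e$. Given $f$, $g\in\mathcal X$, let $a:=f^{-1/\beta}$, $b:=g^{-1/\beta}$ and
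\[
\sigma:=\frac{r^2}{a(x)\,b(y)}\,,\quad A:=a(x)\,\nabla_x\log\sigma\,,\quad B:=b(y)\,\nabla_y\log\sigma\,.
\]
Then $\sigma^\beta=f(x)\,g(y)\,r^{d+2}$, so that
\begin{equation}\label{Isigma}
\K\,\I_\theta[f,g]=\iint\min\{\sigma,\theta\}^\beta\,d\Lambda\,.
\end{equation}
From $A=2\,a\,e/r-\nabla a$ and $B=-\,2\,b\,e/r-\nabla b$ we get
\begin{equation}\label{ARB}
A-\RR B=\frac2r\,\big(a(x)-b(y)-\nabla b(y)\cdot(x-y)\big)\,e-\big(\nabla a(x)-\nabla b(y)\big)\,.
\end{equation}
In particular, $A=\RR B$ if $f=g$ is a multiple of $v_\star$.

By Appendix~\ref{Sec:Formulae}, the functions $\sigma$, $\sigma\,|A|^2$, $\sigma\,|B|^2$, $\LL f/f$ and $\LL g/g$ are bounded, and $\sigma^\beta\in\Lp^1(d\Lambda)$. All integrals in the next lemma therefore converge absolutely.

\begin{lem}\label{Lem:Square}
Let $f$, $g\in\mathcal X$, $\chi\in C^\infty([0,\infty))$ and $F(\sigma):=\int_0^\sigma\chi'(\tau)\,\tau^{d/2}\,d\tau$. Then
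\begin{multline}\label{Square}
\iint\chi(\sigma)\,\frac{\LL f(x)\,g(y)+f(x)\,\LL g(y)}{r^{d-2}}\,dx\,dy+4\,d\,\beta\iint F(\sigma)\,d\Lambda\\
=-\,\beta\iint\chi'(\sigma)\,\sigma^{\beta+1}\,|A-\RR B|^2\,d\Lambda-2\,\beta\,|\Sph^{d-1}|\,\chi(0)\int_{\R^d}(f^m\,g+f\,g^m)\,dx\,.
\end{multline}
\end{lem}

\begin{proof}
\emph{The square terms.} Fix $y$ and consider the vector field
\[
X(x):=\beta\,f^m\,r^{2-d}\,\nabla_x\log\sigma=r^{2-d}\,f^m\,\nabla\log f+(d+2)\,f^m\,r^{1-d}\,e\,.
\]
For $x\neq y$, the field $r^{1-d}\,e$ is divergence free. The two terms of $\nabla\cdot X$ which contain $e\cdot\nabla\log f$ cancel, because $(d+2)\,m=d-2$. Hence $\nabla\cdot X=r^{2-d}\,\LL f$.

The flux of $X$ out of a small ball centered at $y$ tends to $2\,\beta\,|\Sph^{d-1}|\,f(y)^m$. As $|x|\to\infty$, we have $f^m=O(|x|^{2-d})$ and $\nabla_x\log\sigma=O(|x|^{-2})$, so that $X=O(|x|^{2-2d})$. Since $d\ge2$, large spheres do not contribute, and
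\[
\int_{\R^d}\chi(\sigma)\,\frac{\LL f}{r^{d-2}}\,dx=-\,\beta\int_{\R^d}\sigma\,\chi'(\sigma)\,|\nabla_x\log\sigma|^2\,\frac{f^m}{r^{d-2}}\,dx-2\,\beta\,|\Sph^{d-1}|\,\chi(0)\,f(y)^m\,.
\]
We multiply by $g(y)$, integrate, and use $f^m=a^2f$ to obtain
\begin{equation}\label{First}
\iint\chi(\sigma)\,\frac{\LL f(x)\,g(y)}{r^{d-2}}\,dx\,dy=-\,\beta\iint\chi'(\sigma)\,\sigma^{\beta+1}\,|A|^2\,d\Lambda-2\,\beta\,|\Sph^{d-1}|\,\chi(0)\int_{\R^d}f^m\,g\,dx\,.
\end{equation}
The same identity holds with the roles of $(f,x,A)$ and $(g,y,B)$ exchanged.

\smallskip\emph{The cross term.} For each $j$, we have
\[
\sum_i\partial_{x_i}\big(r^{2-2d}\,\RR_{ij}\big)=\big[(2-2\,d)-2\,(1-d)\big]\,r^{1-2d}\,e_j=0\,.
\]
Moreover, the mixed derivatives of $\log\sigma$ do not depend on $f$ and $g$:
\begin{equation}\label{Mixed}
\partial_{x_i}\partial_{y_j}\log\sigma=-\,2\,r^{-2}\,\RR_{ij}\,.
\end{equation}
As $\sum_{i,j}\RR_{ij}^2=d$, the field $Z:=r^{2-2d}\,\RR\,\nabla_y\log\sigma$ satisfies $\nabla_x\cdot Z=-\,2\,d\,r^{-2d}$.

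For fixed $y$, the field $F(\sigma)\,Z$ is $O(r^{3-d})$ as $r\to0$ and $O(r^{2-2d})$ as $r\to\infty$. We can thus integrate by parts in $x$ without boundary terms. Using $\sigma\,a\,b=r^2$ and $\sigma\,F'(\sigma)=\sigma^\beta\,\chi'(\sigma)$, we find
\begin{equation}\label{Cross}
\iint\chi'(\sigma)\,\sigma^{\beta+1}\,A\cdot\RR B\,d\Lambda=\iint\nabla_x\big(F(\sigma)\big)\cdot Z\,dx\,dy=2\,d\iint F(\sigma)\,d\Lambda\,.
\end{equation}
To conclude, add the two versions of \eqref{First}, write $|A|^2+|B|^2=|A-\RR B|^2+2\,A\cdot\RR B$, and apply \eqref{Cross}.
\end{proof}

\section{Nonlinear flows and the truncated inequality}\label{Sec:Flow}

Consider the fast diffusion equation
\begin{equation}\label{FD}
\frac{\partial v}{\partial t}=\frac1{4\,d}\,\LL v\,.
\end{equation}
Up to a constant factor in time, this is the Yamabe flow, or the Ricci flow if $d=2$. It has the explicit solution $(1-t)^{\beta/2}\,v_\star$. For $d=2$, we set $\Y:=1$. The following known facts are recalled in Appendix~\ref{Sec:FlowSphere}.

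\begin{lem}\label{Lem:Flow}
For any normalized initial datum in $\mathcal X$, Equation~\eqref{FD} has a solution on an interval $[0,T)$, $T\le1$, such that $v/v_\star$ is smooth and positive on $[0,T)\times\Sph^d$. The function $\E(t):=(\J[v(t)]/\J_\star)^{2/d}$ is convex, and
\[
\E(0)=1\,,\quad\E'(t)=-\,\Y[v(t)]\le-1\,,\quad\lim_{t\to T}\E(t)=0\,.
\]
\end{lem}

Let $f(t)$ and $g(t)$ be two such solutions, with initial data $f_0$ and $g_0$, and let $T$ be the smaller of their extinction times. The quantities $\sigma$, $A$ and $B$ now depend on $t$. By H\"older's inequality and Lemma~\ref{Lem:Flow},
\begin{equation}\label{M}
\mathsf M(t):=\frac1{2\,\J_\star}\int_{\R^d}(f^m\,g+f\,g^m)\,dx\le(1-t)^{d/2}\,,
\end{equation}
because $m+1=p$. If $f=g$, then $\mathsf M=\E^{d/2}$.

\begin{prop}\label{Prop:Identity}
Let $\chi\in C^\infty([0,\infty))$ be nonnegative and nonincreasing, and set
\[
\Phi_t(\sigma):=\beta\int_0^\sigma\chi(\tau+t)\,\tau^{d/2}\,d\tau\,,\quad\mathsf Q(t):=\frac\beta{4\,d}\iint|\chi'(\sigma+t)|\,\sigma^{\beta+1}\,|A-\RR B|^2\,d\Lambda\,.
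\]
Then
\begin{equation}\label{Identity}
\iint\Phi_0\big(\sigma|_{t=0}\big)\,d\Lambda=\beta\,\K\int_0^T\chi(t)\,\mathsf M(t)\,dt-\int_0^T\mathsf Q(t)\,dt\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathsf H(t):=\iint\Phi_t(\sigma)\,d\Lambda$. On compact subintervals of $[0,T)$ we have $|\partial_t\sigma|\le C\,\sigma$, which justifies differentiating under the integral. Since
\[
\frac d{dt}\,\Phi_t(\sigma)=\chi(\sigma+t)\,\partial_t(\sigma^\beta)+\beta\int_0^\sigma\chi'(\tau+t)\,\tau^{d/2}\,d\tau\,,
\]
the quantity $4\,d\,\mathsf H'(t)$ is the left-hand side of \eqref{Square} for the function $\chi(\cdot+t)$. Therefore
\[
\mathsf H'(t)=\mathsf Q(t)-\beta\,\K\,\chi(t)\,\mathsf M(t)\,.
\]
Furthermore $0\le\mathsf H(t)\le\chi(0)\iint\sigma^\beta\,d\Lambda\le C\,\|f(t)\|_p\,\|g(t)\|_p$. This last bound is the HLS inequality with any constant, and is trivial if $d=2$. Hence $\mathsf H(t)\to0$ as $t\to T$, and \eqref{Identity} follows by integration.
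\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $\theta<\infty$. In \eqref{Identity}, take $\chi=1$ on $[0,\theta]$ and $\chi=0$ on $[\theta+\varepsilon,\infty)$. As $\varepsilon\to0$, the function $\Phi_0(\sigma)\le\sigma^\beta$ tends to $\min\{\sigma,\theta\}^\beta$. By \eqref{Isigma}, \eqref{M} and $\mathsf Q\ge0$, we get
\begin{equation}\label{Bound}
\I_\theta[f_0,g_0]\le\beta\int_0^{\min\{\theta,T\}}\mathsf M(t)\,dt\le1-(1-\theta)_+^\beta\,.
\end{equation}
For $\theta=\infty$ we take $\chi\equiv1$, and the first inequality in \eqref{Bound} is then an equality. If $f_0=g_0=v_\star$, then $T=1$, $\mathsf M=(1-t)^{d/2}$, and $\mathsf Q=0$ by \eqref{ARB}. In this case both inequalities are equalities for all $\theta$.

The truncation is $1$-Lipschitz, so $\I_\theta$ is continuous on pairs of nonnegative functions in $\Lp^p(\R^d)$, again by the HLS inequality. Normalized functions of $\mathcal X$ are dense among normalized functions. This proves \eqref{Main}.

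Finally, with the nonnegative measure $\nu:=-\Psi''$ on $(0,\infty)$, we can write
\[
\Psi(z)=\Psi'(\infty)\,z+\int_0^\infty\min\{z,\kappa\}\,d\nu(\kappa)\,.
\]
For $z\mapsto z$ and $z\mapsto\min\{z,\theta^\beta\}$, Inequality~\eqref{Major} is exactly \eqref{Main}. The general case and the equality for $v_\star$ follow from Tonelli's theorem.
\end{proof}

\section{Improved inequalities}\label{Sec:Improved}

So far we have only used the bound $\E(t)\le1-t$. The convexity of $\E$ implies that a definite share of the HLS deficit is produced before any given time $\theta$.

\begin{proof}[Proof of Theorem~\ref{Thm:Improved}]
By density, we may assume that $v\in\mathcal X$. Extend $\E$ by $0$ on $[T,1]$, so that it is convex on $[0,1]$, and let $h(t):=(1-t)^{d/2}-\E(t)^{d/2}$. By \eqref{Bound} and its equality case for $\theta=\infty$,
\begin{equation}\label{Dh}
\D_\theta[v]\ge\beta\int_0^{\min\{\theta,1\}}h\,dt\,,\quad\D_\infty[v]=\beta\int_0^1h\,dt\,.
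\end{equation}
For $0<t<1$, set $\eta(t):=\E(t)/(1-t)\in[0,1]$. Then
\[
\frac{h(t)}{t\,(1-t)^{d/2-1}}=\left(\frac{1-\E(t)}t-1\right)\frac{1-\eta^{d/2}}{1-\eta}\,,
\]
where the last quotient is $d/2$ if $\eta=1$. Both factors are nonnegative. The first is nonincreasing because $\E$ is convex and $\E(0)=1$. The second is a nondecreasing function of $\eta$, and $\eta$ is nonincreasing because $\E$ is convex and $\E(1)=0$.

Now $\mathsf b'(t)=\frac14\,d\,(d+2)\,t\,(1-t)^{d/2-1}$ is a probability density on $(0,1)$, and we have shown that $h/\mathsf b'$ is nonincreasing. Its mean with respect to $d\mathsf b$ on $(0,\min\{\theta,1\})$ is thus at least its mean on $(0,1)$. With \eqref{Dh}, this gives \eqref{Improved}.

Since $\mathsf b(\theta)>0$, a normalized function with $\D_\theta[v]=0$ is optimal for \eqref{HLS}. By \cite{Lieb}, it has the stated form. Conversely, $\I_\theta$ is invariant under these translations and dilations.
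\end{proof}

\section{Small truncation levels and inequalities of other orders}\label{Sec:Orders}

We first identify the other end point of the family.

\begin{prop}\label{Prop:Small}
If $v\in\mathcal X$ is normalized, then
\[
\D_\theta[v]=\frac{d\,(d+2)}8\,\big(\Y[v]-1\big)\,\theta^2+O(\theta^3)\quad\mbox{as}\quad\theta\to0_+\,.
\]
In particular, $\D_\theta[v]=O(\theta^3)$ if $d=2$.
\end{prop}

\begin{proof}
We use \eqref{Identity} with $f_0=g_0=v$ and with $\chi$ as in the proof of Theorem~\ref{Thm:Main}, for $\varepsilon<\theta<T/4$. Then $\mathsf Q(t)=0$ for $t\ge2\,\theta$. On $[0,T/2]$, Appendix~\ref{Sec:Formulae} gives
\[
C^{-1}\,|\xi-\eta|^2\le\sigma\le C\,|\xi-\eta|^2\,,\quad|\partial_t\sigma|\le C\,\sigma\,,\quad|A-\RR B|^2\le C\,\sigma\,,
\]
where $\xi$, $\eta\in\Sph^d$ correspond to $x$, $y$. Only pairs with $|\xi-\eta|^2\le C\,\theta$ contribute to $\mathsf Q$. For such a pair and $\theta$ small, we have $\partial_t(\sigma+t)\ge1/2$, and so $\int_0^{2\theta}|\chi'(\sigma+t)|\,dt\le2$. Integrating first in time, we obtain
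\[
0\le\int_0^T\mathsf Q\,dt\le C\iint_{|\xi-\eta|^2\le C\theta}|\xi-\eta|^{6-d}\,d\xi\,d\eta\le C\,\theta^3\,,
\]
uniformly in $\varepsilon$. Hence $\D_\theta[v]=\beta\int_0^\theta\big((1-t)^{d/2}-\E^{d/2}\big)\,dt+O(\theta^3)$. It remains to insert $\E(t)=1-\Y[v]\,t+O(t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Moments}]
Assume first that $-1<s<0$. By \eqref{Sphere} and \eqref{FH},
\[
\mathcal E_s=\frac{\iint\sigma^{d/2-s}\,d\Lambda}{\iint\sigma_\star^{d/2-s}\,d\Lambda}\,,
\]
where $\sigma$ and $\sigma_\star$ correspond to the pairs $(v,v)$ and $(v_\star,v_\star)$. On the other hand,
\[
\int_0^\infty\min\{\sigma,\theta\}^\beta\,\frac{d\theta}{\theta^{2+s}}=\left(\frac1{d/2-s}+\frac1{1+s}\right)\sigma^{d/2-s}\,.
\]
With \eqref{Isigma}, this shows that
\[
1-\mathcal E_s=\frac{\int_0^\infty\D_\theta[v]\,\theta^{-2-s}\,d\theta}{\int_0^\infty\big(1-(1-\theta)_+^\beta\big)\,\theta^{-2-s}\,d\theta}\,.
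\]
An integration by parts and Euler's Beta integral give
\[
\int_0^\infty\big(1-(1-\theta)_+^\beta\big)\,\frac{d\theta}{\theta^{2+s}}=-\,\frac1{s\,\mathsf c_s}\,,\quad\int_0^\infty\mathsf b(\theta)\,\frac{d\theta}{\theta^{2+s}}=\frac1{\mathsf c_s}\,.
\]
Therefore $\delta_s=\mathsf c_s\int_0^\infty\D_\theta[v]\,\theta^{-2-s}\,d\theta=\D_\infty[v]+\mathsf c_s\,\mathsf m(s)$, which is \eqref{Moments} for $-1<s<0$.

We extend this identity analytically. The function $\D_\theta-\mathsf b(\theta)\,\D_\infty$ vanishes for $\theta\ge\max\{1,\sup\sigma\}$. By Proposition~\ref{Prop:Small}, it is $O(\theta^2)$ near $0$, and $O(\theta^3)$ if $d=2$. So $\mathsf m$ is holomorphic for $\mathrm{Re}\,s<1$, and for $\mathrm{Re}\,s<2$ if $d=2$. Next, if $\Pi_\ell$ is the projection on the spherical harmonics of degree $\ell$, then
\[
\mathcal E_s=\sum_{\ell\ge0}\alpha_\ell(s)\int_{\Sph^d}\big(\Pi_\ell\,\rho^{\frac12-\frac sd}\big)^2\,d\xi\,.
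\]
Locally uniformly in $s\notin\{d/2,d/2+1,\dots\}$, the $\alpha_\ell(s)$ grow at most polynomially, while the integrals decay faster than any power of $\ell$. Hence $\mathcal E_s$ is holomorphic outside this discrete set, and \eqref{Moments} follows from the identity theorem.

The integrand of $\mathsf m$ is nonnegative by Theorems~\ref{Thm:Main} and~\ref{Thm:Improved}, so log-convexity is a consequence of H\"older's inequality. For $s<1$, the constant $\mathsf c_s$ has the sign of $1+s$. This proves \eqref{Order} except for $s=1$. In that case, divide \eqref{Improved} by $\mathsf b(\theta)\sim\frac18\,d\,(d+2)\,\theta^2$, let $\theta\to0$, and use Proposition~\ref{Prop:Small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:2D}]
If $d=2$, then $\J_\star=\pi$ and $\mathsf K_2=\pi^2$. For normalized $f$ and $g$, the left-hand side of \eqref{2D} is $\pi^2\,(1-\I_\kappa[f,g])$, so that \eqref{2D} is \eqref{Main}. The general case follows by homogeneity.

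The formula for $\mathcal E_s-1$ is \eqref{Moments}, since $\delta_{-1}=0$ and $\mathsf c_s=\frac12\,(1-s^2)$. If $s=1-\varepsilon$, then $\alpha_0=1$, $\varepsilon\,\alpha_\ell\to\ell\,(\ell+1)$ for $\ell\ge1$, and $\rho^{\varepsilon/2}=1+\frac\varepsilon2\,\log\rho+O(\varepsilon^2)$ in $C^\infty(\Sph^2)$. Thus
\[
\mathcal E_s-1=\varepsilon\left(\int_{\Sph^2}\log\rho\,d\xi+\frac14\int_{\Sph^2}|\nabla\log\rho|^2\,d\xi\right)+o(\varepsilon)\,,
\]
which gives $\mathsf m(1)$. The value of $\mathsf m(-1)=-\,\partial_s\mathcal E_s|_{s=-1}$ is obtained by differentiating \eqref{FH}.
\end{proof}

\appendix

\section{Stereographic projection and useful formulae}\label{Sec:Formulae}

Let $\xi$, $\eta\in\Sph^d$ be the images of $x$, $y$ under the inverse stereographic projection. Then $|\xi-\eta|^2=4\,r^2/\big((1+|x|^2)\,(1+|y|^2)\big)$ and $d\xi=v_\star^p\,dx/\J_\star$. With $\rho_f:=(f/v_\star)^p$ and $\rho_g:=(g/v_\star)^p$, it follows that
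\begin{equation}\label{Sphere}
\sigma=\tfrac14\,|\xi-\eta|^2\,\big(\rho_f(\xi)\,\rho_g(\eta)\big)^{1/d}\,,\quad d\Lambda=|\Sph^d|^2\,\frac{d\xi\,d\eta}{|\xi-\eta|^{2d}}\,.
\end{equation}
For $s<0$, the Funk-Hecke formula shows that the eigenvalues of the kernel $|\xi-\eta|^{-d-2s}$ are proportional to $\alpha_\ell(s)$; see \cite{Beckner93,FL12}. Hence
\begin{equation}\label{FH}
\mathcal E_s=\frac{\iint\big(\rho(\xi)\,\rho(\eta)\big)^{\frac12-\frac sd}\,|\xi-\eta|^{-d-2s}\,d\xi\,d\eta}{\iint|\xi-\eta|^{-d-2s}\,d\xi\,d\eta}\,.
\end{equation}

Each $v\in\mathcal X$ defines a smooth metric $\mathsf g_v:=v^{4/(d+2)}\,dx^2$ on $\Sph^d$, of volume $\J[v]$. If we write its scalar curvature as $4\,d\,(d-1)\,\mathsf r$, the formula for a conformal change of metric reads
\begin{equation}\label{Curv}
\LL v=-\,d\,(d+2)\,\mathsf r\,v\,.
\end{equation}
In particular, $\LL v/v$ is bounded.

Now let $f$, $g\in\mathcal X$. By \eqref{Sphere}, $\sigma$ is comparable to $|\xi-\eta|^2$ and $\sigma^\beta\in\Lp^1(d\Lambda)$. For fixed $y$, the function $\log\sigma$ is smooth near the pole, whence $\nabla_x\log\sigma=O(|x|^{-2})$ at infinity. The numbers $|A|$ and $|B|$ are the lengths of the gradients of $\log\sigma$ in the first and second variable, for the metrics $\mathsf g_f$ and $\mathsf g_g$. They are therefore at most $C/|\xi-\eta|$.

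By \eqref{Mixed}, $-\,2\,A\cdot\RR B$ equals $\sigma$ times the mixed Hessian of $\log\sigma$ evaluated on these two gradients. So $|A-\RR B|^2$ does not depend on the choice of the stereographic chart. If $f=g$, Taylor's formula in \eqref{ARB} gives $|A-\RR B|\le C\,r$ on bounded subsets of a chart. Two opposite charts cover a neighborhood of the diagonal, and we conclude that $|A-\RR B|^2\le C\,\sigma$ everywhere.

Along the flow, all these bounds are uniform on compact subintervals of $[0,T)$, and so is the bound $|\partial_t\sigma|\le C\,\sigma$, which follows from \eqref{Sphere}.

\section{Flow on the sphere}\label{Sec:FlowSphere}

We prove Lemma~\ref{Lem:Flow}. By \eqref{Curv}, Equation~\eqref{FD} is equivalent to $\partial_t\mathsf g=-\,\mathsf r\,\mathsf g$ for $\mathsf g=\mathsf g_v$. We use the following result, due to R.~Hamilton \cite{Hamilton} for $d=2$ and to R.~Ye \cite{Ye} for $d\ge3$. \emph{For any smooth initial metric conformal to the round metric of $\Sph^d$, the volume-preserving flow}
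\[
\partial_\tau\tilde{\mathsf g}=-\,(\tilde{\mathsf r}-\bar{\mathsf r})\,\tilde{\mathsf g}
\]
\emph{has a smooth solution for all $\tau\ge0$.} Here $\bar{\mathsf r}(\tau)$ is the mean value of $\tilde{\mathsf r}$.

When the volume is $\J_\star$, we have $\bar{\mathsf r}=\Y$. This follows from \eqref{Curv} and an integration by parts if $d\ge3$, and from the Gauss-Bonnet formula if $d=2$. Thus $\bar{\mathsf r}\ge1$ by \eqref{Sobolev}. Set
\[
\E:=\exp\Big(-\!\int_0^\tau\bar{\mathsf r}\,d\tau'\Big)\le e^{-\tau}\,,\quad t:=\int_0^\tau\E\,d\tau'\,,\quad\mathsf g:=\E\,\tilde{\mathsf g}\,.
\]
Then $\partial_t\mathsf g=-\,\mathsf r\,\mathsf g$ on an interval $[0,T)$ with $T\le1$. The volume of $\mathsf g$ is $\E^{d/2}\,\J_\star$, and $\E\to0$ as $t\to T$. Since $\Y$ is invariant under multiplication of the metric by constants, $d\E/dt=-\,\Y$.

It remains to check that $\Y$ is nonincreasing when $d\ge3$, as in \cite{D,DJ}. With $d\mu:=v^p\,dx$, the quotient $\Y$ is a constant multiple of $\J^{2/d-1}\int\mathsf r\,d\mu$, and
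\[
\J'=-\,\frac d2\int\mathsf r\,d\mu\,,\quad\frac d{dt}\int\mathsf r\,d\mu=-\,\frac{d-2}2\int\mathsf r^2\,d\mu\,.
\]
By the Cauchy-Schwarz inequality,
\[
\frac{\Y'}\Y=-\,\frac{d-2}2\left(\frac{\int\mathsf r^2\,d\mu}{\int\mathsf r\,d\mu}-\frac{\int\mathsf r\,d\mu}\J\right)\le0\,.
\]
Hence $\E$ is convex.\qed

\end{document}
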